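\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Terminal-Pairability Threshold of Complete Grid Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gy\H ori, Mezei and M\'esz\'aros showed that demand graphs of maximum degree up to about $t/6$ can be realized by edge-disjoint paths in the complete grid $K_t^n$. We prove that for fixed $n\ge4$ and large $t$ every maximum degree below $t/2$ can be allowed. This is the exact threshold unless $t\equiv2n\pmod4$, and it is within one of the threshold in that case. We also show that the threshold is $(1/2+o(1))t$ uniformly in $n\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

The {\it terminal-pairability} problem goes back to a question of Csaba, Faudree, Gy\'arf\'as, Lehel and Schelp \cite{CS} on communication networks. We are given a graph $G$ and a multigraph $D$ on the same vertices, the {\it demand graph}, whose edges are called {\it demands}. We say that $D$ is {\it realizable} in $G$ if the ends of every demand can be joined by a path of $G$ so that these paths are edge-disjoint. Our base graph is the {\it complete grid} $K_t^n$, the Cartesian product of $n$ copies of $K_t$. Let $q(t,n)$ be the largest $q$ such that every $D$ with $\Delta(D)\le q$ is realizable in $K_t^n$.

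In dimension one it was observed in \cite{CS} that a one-factor with parallel edges limits the degree to about $t/2$. Gy\H ori, Mezei and M\'esz\'aros \cite{tpc} proved $q(t,1)\ge t/3-O(1)$. Gir\~ao and M\'esz\'aros \cite{GM} proved $q(t,1)\le13t/27+O(1)$, so the one-factor bound is not attained.

Kubicka, Kubicki and Lehel \cite{grid} treated demand graphs of degree one in two-dimensional grids and asked about dimension three. Their question was answered by Gy\H ori, Mezei and M\'esz\'aros \cite{GMM}, who showed by induction on the dimension that $q(t,n)\ge t/6-O(1)$ for all $n$. We know of no better published bound for general $n$. We prove that the one-factor obstruction gives the truth as soon as the dimension exceeds one.

\begin{thm}\label{main}
For every $n\ge4$ there is a $t_0$ such that for $t\ge t_0$ every demand graph $D$ with $\Delta(D)<t/2$ is realizable in $K_t^n$.
\end{thm}

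\begin{thm}\label{uniform}
For every $\eps>0$ there is a $t_1$ such that for all $t\ge t_1$ and all $n\ge2$ every demand graph $D$ with $\Delta(D)\le(1/2-\eps)t$ is realizable in $K_t^n$.
\end{thm}

Simple examples complement these theorems and give the following.

\begin{corollary}\label{cor}
We have $q(t,n)=(1/2+o(1))t$ as $t\to\infty$, uniformly in $n\ge2$. If $n\ge4$ and $t\ge t_0(n)$, then
\[q(t,n)=\lceil t/2\rceil-1\qquad\text{for }t\not\equiv2n\pmod4,\]
and $q(t,n)\in\{t/2-1,t/2\}$ for $t\equiv2n\pmod4$.
\end{corollary}

Our paths pass through random intermediate vertices, as in the routing of Valiant and Brebner \cite{VB}. To make them edge-disjoint we follow the scheme of reserving, absorbing, regularizing and nibbling developed for designs by Keevash \cite{K}, by Glock, K\"uhn, Lo and Osthus \cite{GKLO}, and by Delcourt and Postle \cite{DP2}. The main new ingredient is an absorber that does not depend on $D$.

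We use the following notation. Put $G=K_t^n$, $V(G)=[t]^n$ and $E=E(G)$. The {\it direction} of an edge is the coordinate that it changes, and the maximal cliques are called {\it columns}. A {\it geodesic} is a shortest path, and a {\it square} is a $4$-cycle using two directions. A {\it symbol} of direction $i$ is a pair $(i,a)$ with $a\in[t]$. We regard a vertex as a set of $n$ symbols, and an edge as the set of the $n+1$ symbols of its ends. The $t^{n-1}$ edges containing two given symbols of the same direction form a {\it class}. In the proofs we allow $D$ to have loops.

\section{Proof of Theorem \ref{main}}

We route each demand along two geodesics that meet at a nearly uniform vertex. This needs all but about a $1/t$ fraction of the edges, so an approximate packing is not enough. We therefore reserve a random edge set $X$ and a few demands whose paths can be rearranged to fit into whatever remains of $X$. They can do so as long as the remainder has the right degree parities and the right number of edges in each class. The rest of the proof routes the other demands while keeping control of these two invariants.

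In this section $n\ge4$ is fixed and $t\to\infty$. We write $A\lesssim B$ for $A\le t^{o(1)}B$, and {\it whp} means with probability $1-t^{-\omega(1)}$. Put
\[q=\lceil t/2\rceil-1,\quad \gamma=t^{-1/(5000(n+1)^2)},\quad p=\gamma^{1/(50n)},\quad \kappa=p^{10n},\quad \eta=p^{20n}.\]
By adding demands we may assume that all degrees of $D$ equal $q$, except possibly for one degree $q+1$.

\subsection{Tools}
A {\it test} is a function with values in $[0,1]$. Its value on a set is the sum of its values on the elements. Every list of tests below has length $t^{O(1)}$.

\begin{thm}[Ehard, Glock and Joos {\cite[Theorem 1.2]{EGJ}}]\label{egj}
Let $\delta\in(0,1)$, $k\ge2$, $\eps=\delta/(50k^2)$, and let $\Delta$ be large. Let $H$ be a $k$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\delta}$ and at most $\exp(\Delta^{\eps^2})$ edges. Given at most $\exp(\Delta^{\eps^2})$ functions $\omega\ge0$ on $E(H)$ with $\omega(E(H))\ge\Delta^{1+\delta}\max\omega$, there is a matching $\mathcal N$ with $\omega(\mathcal N)=(1\pm\Delta^{-\eps})\omega(E(H))/\Delta$ for all of them.
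\end{thm}

\begin{corollary}\label{nibble}
Let at most $t^{3n}$ sets $P$ of size at most $2n+1$ have weights $w(P)\ge0$ with sum at least $t$. Suppose that the sets containing any one point weigh at most $1+O(t^{-1/2})$, and those containing any two points weigh $O(t^{-1/2})$. Then there is a matching $\mathcal N$ of sets of positive weight such that each prescribed test satisfies
\[\tau(\mathcal N)=\tau(w)+O(\gamma\tau(w)+t^{1/20}),\qquad\text{where }\tau(w)=\sum_P w(P)\tau(P).\]
\end{corollary}
\begin{proof}
Take $\lfloor t^{4n}w(P)\rfloor$ copies of each $P$ and pad them with private points to size $2n+2$. Apply Theorem \ref{egj} with $\Delta=(1+O(t^{-1/2}))t^{4n}$ and $\delta=1/(100n)$. If $\tau(w)<t^{1/20}$, use $\tau+\tau_0$ and $\tau_0$ in place of $\tau$, where $\tau_0$ is constant and $\tau_0(w)=t^{1/20}$.
\end{proof}

In the next lemma each {\it task} has a random {\it option}, which occupies a set of {\it resources}. The {\it load} of a resource is the expected number of tasks occupying it.

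\begin{lemma}\label{select}
Suppose that there are $t^{O(1)}$ tasks, that options occupy $O(1)$ resources, and that all loads are at most $t^{-\Omega(1)}$. Then the tasks can be given pairwise disjoint options so that every prescribed test on options has total value $\lesssim1+m$, where $m$ is its expected total value.
\end{lemma}
\begin{proof}
Let $k$ bound the sizes and $\lambda$ the loads. Choose the options in turn, each conditioned on avoiding the earlier ones, and stop if this condition has probability below $1/2$. Until then probabilities are at most doubled. By the Chernoff bound for adapted variables, whp each test totals at most $4m+\log^2t$. For each task add the test $O\mapsto(k\lambda)^{-1}\sum_{u\in O}\Pr(\text{the task occupies }u)$, which has $m\le1$. It shows that the task is blocked with probability at most $k\lambda(4+\log^2t)<1/2$. So whp the process never stops.
\end{proof}

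A family of objects, each involving $O(1)$ symbols, is {\it sparse} if any $j\ge0$ symbols occur together in $\lesssim1+pt^{n+1-j}$ objects. Repeated objects are allowed. A {\it relabeling} permutes the symbols of each direction.

\begin{lemma}\label{relabel}
Let $\mathcal O$ be a sparse family of tuples of distinct symbols, all with the same sequence of directions. Let $\tau$ be a test on tuples of this kind, with average $\bar\tau$. After a uniformly random relabeling, whp $\tau(\mathcal O)\lesssim1+pt^{n+1}\bar\tau$.
\end{lemma}
\begin{proof}
Fix $m$ and condition on the images of $m-1$ tuples. There are $\lesssim1+pt^{n+1-j}$ tuples that share exactly $j$ symbols with them. Each has conditional expected value at most $\min\{1,O(t^j\bar\tau)\}$. Hence the $m$th moment of $\tau(\mathcal O)$ is $\lesssim(1+pt^{n+1}\bar\tau)^m$. Apply Markov's inequality with $m$ arbitrarily large.
\end{proof}

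Finally, call a graph an {\it expander} if at least $|A|$ edges leave every set $A$ of at most half of its vertices. By the max-flow min-cut theorem, in an expander every integer vector with sum zero and absolute values at most $L$ is the divergence of an integer flow bounded by $L$. For $t\le m\le t^n$, the random graph on $m$ vertices with edge probability $\log^2t/m$ is whp an expander with degrees $\lesssim1$, by Chernoff's bound.

\subsection{Routes}
Name the ends of each demand $x$ and $y$. A {\it route} consists of a demand $e$, a vertex $r$, and two orders $\sigma,\rho$ of the directions. Its {\it halves} go from $x$ and from $y$ to $r$, setting the coordinates in the orders $\sigma$ and $\rho$. A step that changes nothing uses no edge. An edge traversed by both halves is a {\it repeat}. The resources of a route are $e$ and the traversed edges other than repeats. These edges contain an $x$--$y$ path, so it suffices to find routes with disjoint resources for all demands.

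We only use orders with no common proper initial segment, regarded as a set. Then a repeat of direction $i$ forces $r_j\in\{x_j,y_j\}$ for some $j\ne i$. If $\rho$ is the reverse of $\sigma$, it forces this for all $j\ne i$.

A {\it type} of direction $i$ is the set $T$ of demands with given values of $x_i$ and $y_i$. It is {\it large} if $|T|\ge t^{3/2}$ and {\it small} otherwise. Put $m_T=\max\{|T|/t,t^{1/2}\}$. A route uses the {\it slot} $(T,b)$ if $e\in T$ and $r_i=b$. The first half traverses the class $c=\{(i,a),(i,b)\}$ exactly when $\{x_i,r_i\}=\{a,b\}$, and similarly for the second half. So the number of traversals of $c$ is a sum of $4t$ slot counts. Writing $\sum_c$ for summation over these slots, we have
\begin{equation}\label{slots}
\textstyle\sum_c|T|/t=2qt^{n-2}+O(1),\qquad \sum_cm_T=O(t^{n-1}).
\end{equation}

The $k$th step of a half determines $r$ in the first $k$ directions and the starting vertex in the last $n-k+1$ directions. Hence, for fixed orders, only $O(t^n)$ pairs $(e,r)$ traverse a given edge. Call a family of random routes {\it $\lambda$-diffuse} if each pair $(e,r)$ is chosen with total probability $O(\lambda t^{-n})$. Such a family has in expectation
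\begin{equation}\label{diffuse}
\begin{gathered}
O(\lambda)\text{ routes on each demand and edge,}\qquad O(\lambda m_T)\text{ on each slot }(T,b),\\
O(\lambda t^{n-2})\text{ repeats in each class.}
\end{gathered}
\end{equation}

The two last steps of a route can be strongly correlated, and we choose the orders so as to prevent this. Call a pair of directions $(i,j)$ {\it popular} for $e$ if at least $t^{n-1/2}$ demands agree with $e$ in $x_i$ and $y_j$. Call it {\it isolated} if, in addition, no other popular pair of $e$ has the same first or the same second entry. The isolated pairs form a matching and $n-2\ge n/2$. By Hall's theorem there is a permutation $\phi_e$ of $[n]$ without fixed points such that no pair $(i,\phi_e(i))$ is isolated.

For each $e$ choose $r$ and $\sigma$ uniformly, and let $\rho$ be the cyclic shift of $\sigma$ that ends in $\phi_e(\sigma_n)$. Then $\rho$ is uniform too. Let $\mu$ be the sum of these distributions over all $e$. To {\it twist} a half is to exchange the second and third entries of its order. Let $\mu^*$ be the sum of $\mu$ and its two images under twisting. Since $n\ge4$, twisting keeps the last entry and creates no common proper initial segment.

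\begin{lemma}\label{codeg}
Each edge is traversed with $\mu$-weight $1+O(1/t)$. The routes through any two given resources have $\mu^*$-weight $O(t^{-1/2})$, and so do the routes in which a given edge is a repeat.
\end{lemma}
\begin{proof}
Fix an order and an orientation of an edge, and let its direction come $k$th. The halves starting at $t^{k-1}$ vertices can traverse it, each with probability $t^{-k}$. So the edge has weight $2q/t+O(1/t)$.

Every step involves a coordinate of $r$, so a demand and an edge have joint weight $O(1/t)$. Now prescribe two steps. If they determine different sets of coordinates of $r$, then $O(t^{n-1})$ pairs $(e,r)$ remain. Otherwise they are the two last steps, of directions $i$ and $j=\phi_e(i)$, and they determine $r$, $x_i$ and $y_j$. If $(i,j)$ is not popular, fewer than $t^{n-1/2}$ demands remain. If it is, then some other pair, say $(i,j')$, is popular as well. Given $x_i$, this leaves $O(t^{1/2})$ values for $y_{j'}$. So there are $O(t^{n-3/2})$ choices of $y$, and again $O(t^{n-1/2})$ demands. The case of a popular pair $(i',j)$ is symmetric.
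\end{proof}

Let $\mu^*(u,v)$ be the weight of the routes through $u$ and $v$, and let $C$ be a large constant. Consider the following tests on resources: the indicator of the edges containing $n$ given symbols; the indicator of the demands at a given vertex; the function $v\mapsto t^{1/2}\mu^*(u,v)/C$, $v\neq u$, for each resource $u$; and the function $v\mapsto\mu^*(s,v)/C$ for each slot $s$. A set $Z$ of resources is {\it $\lambda$-thin} if $\tau(Z)\lesssim1+\lambda\sum_v\tau(v)$ for all these tests. When the loads are $\lesssim\lambda$, Lemma \ref{select} lets us make the occupied set $\lambda$-thin. If $Z$ is $p$-thin, then
\begin{equation}\label{thin}
\begin{gathered}
\text{the routes meeting $Z$ have $\mu^*$-weight $\lesssim p$ at each resource outside $Z$,}\\
\text{and $\mu^*$-weight $\lesssim pm_T$ at each slot $(T,b)$.}
\end{gathered}
\end{equation}

\subsection{The absorber}
Nothing in this subsection depends on $D$. We identify edge sets with their indicator vectors. Let $\Lambda\subseteq\mathbb Z^E$ consist of the vectors whose sum on every class is zero and whose sum at every vertex is even. Write $A\equiv B$ if $A-B\in\Lambda$. A {\it flip} is the difference of the two geodesics between opposite corners of a square. If the square has pairs of parallel edges $f,f'$ and $g,g'$, its flips are $\pm(f-f')\pm(g-g')$.

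For the moment we calculate modulo $2$. Call an edge set {\it even} if it has even degrees and meets each class in an even number of edges. Fix a vertex $o$, and let $P_u$ be the geodesic from $o$ to $u$ that changes the coordinates in increasing order. For an edge $f=uv$ of direction $i$ put $K_o(f)=P_u+P_v+\triangle$. Here $\triangle$ is the triangle with values $o_i,u_i,v_i$ in the column of direction $i$ through $o$, and it is empty if two of these values coincide. As $\triangle$ depends only on the class of $f$,
\begin{equation}\label{cone}
\textstyle\sum_{f\in z}K_o(f)=0\quad\text{for every even set }z.
\end{equation}
Moreover, $f+K_o(f)$ is a sum of squares. To see this, slide $f$ into the column of $\triangle$ one coordinate at a time, and note that geodesics with the same ends differ by squares. Hence every even set is a sum of squares.

It follows that {\it the flips generate $\Lambda$}, and the same holds within any subgrid. Indeed, subtracting flips from a vector of $\Lambda$ makes all its entries even, and $2(f-f')$ is a sum of two flips whenever $f$ and $f'$ are opposite in a square.

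\begin{lemma}\label{reserve}
There are disjoint sparse sets $M,X\subseteq E$ and a sparse family $W$ of vectors of $\Lambda$, each supported in $X$ and of $\ell_1$-norm $O(1)$, with the following properties.
\begin{itemize}
\item[i)] Each class has at most $(1/2+o(1))t^{n-2}$ edges in $M$. With at most one exception, the degrees of $G-M$ have the parity of $q$.
\item[ii)] Let $R_1,\dots,R_k$, $k\le10n$, be distinct sets of $n$ symbols, each of which becomes an edge when a further symbol of direction $i$ is added. Then between $p^kt/2$ and $2p^kt$ such symbols turn all of them into edges of $X$.
\item[iii)] Every vector of $\Lambda\cap\{0,\pm1\}^X$ is the sum of a subfamily of $W$.
\end{itemize}
\end{lemma}
\begin{proof}
If $n(t-1)$ has the parity of $q$, let $M=\emptyset$. Otherwise we partition the vertices into cliques of even order. For even $t$ use the columns of direction $1$. For odd $t$ omit $(1,\dots,1)$, and split the vertices with $x_1=\dots=x_{i-1}=1\ne x_i$ along the columns of direction $i$. Then exchange the roles of directions $1$ and $2$ in half of the planes spanned by them. Now each direction has at most $(1/2+o(1))t^{n-1}$ cliques. Let $M$ consist of independent uniform perfect matchings of the cliques, and put each edge outside $M$ into $X$ with probability $p$. Chernoff's bound gives i), ii) and the sparseness of $M$ and $X$.

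For iii) we first span the binary space $V$ of even subsets of $X$. We combine random cones, as in \cite{LM}, with the sampling argument of Karger \cite{Ka}. For an edge $g$ of direction $i$, there are $\Theta(p^3t)$ symbols of direction $i+1\pmod n$ that span with $g$ a square whose other three edges lie in $X$. Choose one at random, independently for each $g$. Let $h(g)$ be the set of these three edges, and extend $h$ linearly. Choose $o$ uniformly. The sets
\[z_f=f+h(K_o(f)),\qquad f\in X,\]
belong to $V$, and by \eqref{cone} every $z\in V$ equals $\sum_{f\in z}z_f$.

Take $N=\lceil|X|\log^2t\rceil$ independent samples of $z_f$, choosing $f$, $h$ and $o$ afresh each time. If the earlier samples span a subspace of codimension $d$, then for all $h$ and $o$ at least $d$ of the sets $z_f$ lie outside it. So the expected final codimension is at most $|X|(1-1/|X|)^N$, and whp the samples span $V$.

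A sample is described by a list of symbols: $n+1$ for $f$, $n$ for $o$, and one for each of the $k\le2n+3$ edges of $K_o(f)$. Each list has probability $O(|X|^{-1}t^{-n}(p^3t)^{-k})$. If its symbols are distinct, then $1+3k$ distinct edges must lie in $X$. Prescribe $j\le n+1$ of the symbols and count the choices of the others one at a time by ii). The prescribed symbols contain no edge if $j\le n$, and at most one if $j=n+1$. So such lists contain $j$ given symbols with probability $O((1+pt^{n+1-j})/|X|)$. Lists with a repeated symbol add only $O(p^{-3k}t^{n-j}/|X|)$. Hence whp the samples form a sparse family. Give signs to the edges of each sample so that it lies in $\Lambda$, and put it into $W$.

Choose $L\lesssim1$ larger than the number of samples through any edge. Each class has $m=\Theta(pt^{n-1})$ edges in $X$. Join each pair of them with probability $\log^2t/m$, obtaining an expander. For every joined pair $f,g$ add $L$ copies of both $2(f-g)$ and $2(g-f)$ to $W$. By ii), there are $O(m(1+pt^{n+1-j}))$ pairs of edges of $X$ from a common class that contain $j$ given symbols. So whp $W$ stays sparse.

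Now let $z\in\Lambda\cap\{0,\pm1\}^X$. Subtracting suitable samples leaves $2z'$, where $z'$ has zero class sums and $|z'|\le L$. Flows in the expanders express $2z'$ through the added vectors.
\end{proof}

A {\it link} is an ordered pair of vertices at distance $2$ or $3$. A family of links {\it covers} an edge set if that set can be partitioned into geodesics, one for each link. In the next lemma we may enlarge the grid by {\it new} symbols, and an edge is {\it new} if it contains one. The replacement of faces of cubes in its proof is modelled on Keevash's clique exchanges \cite{K}.

\begin{lemma}\label{gadget}
Let $S_1\equiv\dots\equiv S_k$ be edge sets of size $O(1)$, with $k=O(1)$. There are $O(1)$ links and a set $F$ of new edges such that the links cover $F\cup S_j$ for every $j$.
\end{lemma}
\begin{proof}
We call these links and edges a {\it gadget} for $S_1,\dots,S_k$. Up to renaming symbols there are boundedly many instances, so we need not track sizes. Different gadgets will always have different new symbols.

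Let first $k=2$. An edge of $S_1\cap S_2$ can be covered by a link of length two together with a new edge, so we assume that $S_1\cap S_2=\emptyset$. Write $S_1-S_2$ as a sum of flips on the old symbols.

The edges of a $3$-cube form three belts of four parallel edges. Orient each belt cyclically, and give each face the flip $(f-f')+(g-g')$, where $f'$ follows $f$ and $g'$ follows $g$. These six flips sum to zero, each edge occurring once with each sign. The belts can be oriented independently. So we may prescribe the flip of one face, or the flips of two adjacent faces that give opposite signs to their common edge.

Suppose that an old edge $f$ occurs in two of our flips with opposite signs. Extend the first square to a cube by a new symbol $s$ of a third direction, and replace its flip by the negatives of the other five faces. Do the same with the second square, using a new symbol $s'$ whose direction differs from that of $s$. This is possible because $n\ge4$. The two flips that now contain $f$ are adjacent faces of the cube spanned by $f$, $s$ and $s'$. Replace them by the negatives of its other four faces.

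Altogether we have removed two occurrences of $f$ and kept all other occurrences. The three replacements introduce edges containing only $s$, only $s'$, and both $s$ and $s'$, respectively. So every edge introduced is new and occurs exactly once with each sign. Repeat this until no old edge has both signs, and let $F$ be the set of new edges. The positive geodesics of the flips partition $F\cup S_1$, and the negative ones partition $F\cup S_2$. Take one link for each flip.

Let next $k=3$. Extend each $g\in S_1$ to a $3$-cube by two new symbols of its own, and link an end of $g$ to the opposite corner. This link has three edge-disjoint geodesics, the first of which starts with $g$. Their unions over all $g$ are sets $S_1\cup R$, $P_2$ and $P_3$, where $R,P_2,P_3$ consist of new edges. For $j=2,3$ add a gadget for $P_j\equiv S_j\cup R$. To obtain $S_1$, let the cube links cover $S_1\cup R$ and let the gadgets take $P_2$ and $P_3$. To obtain $S_j$ with $j>1$, let the cube links cover $P_j$, let the $j$th gadget take $S_j\cup R$, and leave the other gadget as before.

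A {\it wire} for an edge $f$ is a pair $(A^+,A^-)$ of disjoint sets of new edges with $A^+-A^-\equiv f$. The other three edges of a square spanned by $f$ and a new symbol form a wire. For $k>3$, unite wires for the edges of $S_1$ to get $A^+-A^-\equiv S_1$. By induction there are gadgets for the lists
\[S_1\cup A^-,\dots,S_{k-2}\cup A^-,A^+\qquad\text{and}\qquad A^+,S_{k-1}\cup A^-,S_k\cup A^-.\]
Their union works, with one of them always taking $A^+$.
\end{proof}

\begin{lemma}\label{absorber}
There are a sparse family $\mathcal L^*$ of links and a sparse set $F^*\subseteq E\setminus(M\cup X)$ with the following property. For every $S_0\subseteq X$ there are $\mathcal L\subseteq\mathcal L^*$ and $F\subseteq F^*$ such that $\mathcal L$ covers $F\cup S$ whenever $S\subseteq X$ and $S\equiv S_0$.
\end{lemma}
\begin{proof}
We build an auxiliary digraph of bounded degree. For $f\in X$ put $k_f=1+\sum_{w\in W}|w_f|\lesssim1$. Take a $k_f\times k_f$ square lattice of {\it nodes}, with each lattice edge replaced by two opposite arcs. One node of its bottom row is the {\it root} of $f$. Take also a node for each $w\in W$, and join it to $|w_f|$ bottom nodes, using each non-root bottom node once. These arcs leave $w$ if $w_f>0$ and enter $w$ if $w_f<0$. All arcs in or at the lattice of $f$ get their own wires for $f$.

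An arc may be idle or active. If it is idle, its tail receives $A^-$ and its head receives $A^+$. If it is active, they receive the opposite sets. The root of $f$ also receives $f$ if $f\in S$. We impose the following rules.
\begin{itemize}
\item At a node $w$, either all arcs are active or all are idle.
\item At the root of $f$, the number of active arcs entering minus the number leaving is $(S-S_0)_f$.
\item At every other node this difference is zero.
\end{itemize}
For fixed $S_0$, all the sets that a node may receive under these rules are equivalent. Give the node a gadget for them. For a root prepare two gadgets, one for $f\in S_0$ and one for $f\notin S_0$. Only the appropriate one is included in $\mathcal L$ and $F$. The set $F$ also contains all wires.

If $S\equiv S_0$, write $S-S_0$ as the sum of a subfamily of $W$ and activate the arcs at its nodes. The bottom row of each lattice, including the root, then has equally many unit sources and sinks. Pair them up and join each pair through a row of its own. All the rules now hold, so the links cover $F\cup S$.

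It remains to give values to the new symbols. Initially a node holds the symbols of its $f$ or $w$, and the nodes form a sparse family. We place the wires and then the gadgets in $O(1)$ rounds, so that each node takes part in at most one placement per round. Every placement is a task. Its new symbols receive random values and are added to its one or two nodes. We condition on their being distinct from each other and from the symbols already held there, and on the new edges avoiding $M$, $X$ and the earlier rounds. By sparseness this condition has probability $1-o(1)$.

Every edge has load $\lesssim\sum_{j\le n}pt^{n+1-j}t^{-(n+1-j)}\lesssim p$. The expected number of nodes holding a set $Q$ of symbols after the round is
\[\lesssim\sum_{Q'\subseteq Q}(1+pt^{n+1-|Q'|})t^{-|Q\setminus Q'|}\lesssim1+pt^{n+1-|Q|}.\]
So Lemma \ref{select} makes the new edges distinct and keeps the nodes sparse. Each node accounts for $O(1)$ links and edges, which are therefore sparse too.
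\end{proof}

We record a consequence of Lemma \ref{reserve} ii). Let $X'\subseteq X$, where $X\setminus X'$ is $p^{6n}$-thin. Suppose that each of at most $4n$ edges contains at least one of several independent uniform symbols. Revealing these symbols one at a time shows that
\begin{equation}\label{land}
\text{all the edges lie in $X'$ with probability }\Omega(p^{4n}).
\end{equation}
This remains true if the symbols must avoid $O(1)$ given values.

\subsection{Realizing the demands}\

\smallskip\noindent{\it Step 1: placing the absorber.}
Let $(u,v)$ be a link, and let $J$ be the set of directions in which $u$ and $v$ differ. We continue the link to a random route as follows. Pick a uniform demand end at $u$. Let $r$ agree with $v$ on $J$ and be uniform in the other directions, of which there is at least one. The half at $u$ deals with $J$ first, and the other half uses the reverse order. The part of the route after the link is its {\it tail}. Every step of the tail involves a random coordinate. So a given demand or tail edge occurs with probability $O(1/t)$.

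Relabel $M,X,W,F^*,\mathcal L^*$ by one random relabeling. By Lemma \ref{relabel} we may assume that $M\cup X\cup F^*$ is $p$-thin. The continuations of $pt^{n+1}$ uniformly random links would be $p$-diffuse. Apply Lemma \ref{relabel} to the probabilities that a continuation uses a given slot or has a repeat in a given class. Apply it also to $t/C$ times the probability that it uses a given demand or tail edge. By \eqref{diffuse}, we may assume that the continuations of $\mathcal L^*$ have loads $\lesssim p$ on demands and tail edges, and in expectation $\lesssim pm_T$ uses of each slot and $\lesssim t^{n-2}$ repeats in each class.

\smallskip\noindent{\it Step 2: reserving demands.}
Declare each demand {\it spare} with probability $\eta$. Whp the set $D_s$ of spare demands is $\eta$-thin, has $\Theta(\eta t)$ ends at each vertex, and satisfies $|T\cap D_s|/t=\eta|T|/t+O(t^{-1/2}m_T)$ for every type.

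Fix an expander on $[t]$ with degrees $\lesssim1$. For each large type $T$, of direction $i$ say, and each ordered pair $(b,b')$ of adjacent values create $\lceil\kappa m_T\rceil$ tasks. An option consists of a uniform $e\in T\setminus D_s$ and uniform values $r_j\notin\{x_j,y_j\}$ for $j\ne i$. It has a {\it default} route with $r_i=b$ and an {\it alternative} route with $r_i=b'$. Both use a fixed order with $i$ at neither end, together with its reverse, so they have no repeats. Given $e$, we condition on both routes lying in $X$.

By \eqref{land} these routes are $\lambda$-diffuse with $\lambda\lesssim\kappa p^{-4n}=p^{6n}$. Lemma \ref{select} gives disjoint options that occupy a $p^{6n}$-thin set and use each slot $\lesssim p^{6n}m_T$ times. We call their demands {\it adjustable}, and let $X'$ be the set of edges of $X$ that they do not occupy.

Obtain $S_0$ from $X$ by deleting the edges of the default routes and $\lfloor\eta t^{n-1}\rfloor$ further edges of each class. Take $\mathcal L$ and $F$ from Lemma \ref{absorber}. Condition the continuation of each link of $\mathcal L$ on avoiding the spare and adjustable demands, and on its tail avoiding $M\cup X\cup F$. This condition has probability $1-o(1)$. By Lemma \ref{select} we can choose distinct demands and disjoint tails, which form a $p$-thin set, with the bounds of Step 1 on slots and repeats.

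Let $Z$ consist of $M$, $X$, $F$, the tails, and the spare, adjustable and link demands. It is $p$-thin. Let $D_1$ and $E_1$ be the sets of demands and edges outside $Z$. Let $n_0(T,b)\lesssim pm_T$ count the default and link routes that use $(T,b)$, and put
\[A(T,b)=|T\setminus D_s|/t-n_0(T,b).\]
Then $\sum_bA(T,b)=|T\cap D_1|$. With the links covering $F\cup S_0$, the default and link routes use every edge of $Z\setminus M$ except for $\lfloor\eta t^{n-1}\rfloor$ edges of each class. So \eqref{slots} gives
\begin{equation}\label{balance}
\textstyle\sum_cA(T,b)=|E_1\cap c|+O(t^{n-3/2})\quad\text{for each class }c.
\end{equation}

\smallskip\noindent{\it Step 3: a fractional solution.}
Call a route {\it free} if its demand and all its steps avoid $Z$. For a weighting $w$ of routes, let $w(u)$ and $w(T,b)$ denote the total weights on a resource and on a slot. In this step a repeat counts twice. Say that $w$ has {\it error} at most $\zeta$ if $|w(u)-1|\le\zeta$ for all $u\in D_1\cup E_1$, and $|w(T,b)-A(T,b)|\le\zeta m_T$ for all slots of large types. We claim that some $w$ supported on free routes, with $0\le w\le2\mu^*$, has error $O(t^{-1/2})$.

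By Lemma \ref{codeg} and \eqref{thin}, the restriction of $\mu$ to free routes has error $\lesssim p$. Suppose that $0\le w\le2\mu^*$ is supported on free routes and has error at most $\zeta$, where $t^{-1/2}\le\zeta\lesssim p$. We correct $w$ first on demands and slots, and then on edges.

Put $\alpha_e=1-w(e)$ for $e\in D_1$ and $\alpha_e=0$ otherwise. For large $T$ put $\beta(T,b)=(A(T,b)-w(T,b))/m_T$. The average $\bar\beta_T$ of $\beta(T,b)$ over $b$ equals the average of $\alpha_e$ over $T$. For every route $P$, free or not, define
\[\xi(P)=\mu(P)\Big(\alpha_e+\sum_i\big(\beta(T_i,r_i)-\bar\beta_{T_i}\big)\Big),\]
where $i$ runs over the directions in which the type $T_i$ of $e$ is large. The coordinates of $r$ are independent under $\mu$. Hence $\xi(e)=\alpha_e$ for all $e$, and $\xi(T,b)=m_T\beta(T,b)$ for large $T$. Thus $w+\xi$ is exactly right on demands and on slots of large types.

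Let $d(f)=\mathbf 1_{E_1}(f)-(w+\xi)(f)$, which is $O(\zeta)$ for all $f\in E$. On a slot of a small type both $A$ and $w+\xi$ are $O(t^{1/2})$. So by \eqref{balance} the class averages $\bar d$ of $d$ are $O(t^{-1/2})$. On a class of direction $i$, averaging over one coordinate after another gives $d-\bar d=\sum_{j\ne i}d_j$, where $d_j=O(\zeta)$ has mean zero along direction $j$. Now
\[d_j=\frac1t\sum_{\{f,f'\}}\big(d_j(f)-d_j(f')\big)(f-f'),\]
summed over the pairs in the class that differ only in direction $j$. Each of $\pm(f-f')$ is the average of two flips. Hence $d-\bar d$ is a nonnegative combination of flips with coefficients $O(\zeta/t)$.

For a flip $Q'-Q$, the halves whose second and third steps form $Q$ have $\mu$-weight $\Omega(1/t)$. Moving an $O(\zeta)$ fraction of this weight to their twists adds the required multiple of $Q'-Q$, and it changes no demand or slot weight. Let $\xi'$ be the sum of these changes. Then $|\xi+\xi'|\le O(\zeta)\mu^*$, and the negative part of $\xi+\xi'$ is at most $O(\zeta)\mu$.

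Add to $w$ the restriction of $\xi+\xi'$ to free routes. By \eqref{thin} the new error is at most $t^{o(1)}p\zeta+O(t^{-1/2})$. So $O(1)$ repetitions prove the claim. All the corrections are $o(1)\mu^*$ with negative part $o(1)\mu$, so the bounds $0\le w\le2\mu^*$ persist.

\smallskip\noindent{\it Step 4: routing all remaining demands.}
By Lemma \ref{codeg}, discarding repeats changes each $w(u)$ by $O(t^{-1/2})$, and Corollary \ref{nibble} applies. We obtain disjoint free routes with $O(t^{n-2})$ repeats in each class. They use a slot $A(T,b)+O(\gamma m_T)$ times if $T$ is large, and $O(m_T)$ times if $T$ is small. Summing a test $\tau$ on resources over the resources of a route gives $O(1)$ times a test on routes. So for any prescribed such $\tau$ we can also ensure that
\begin{equation}\label{left}
\tau(\text{uncovered part of }D_1\cup E_1)=O\Big(\gamma\sum_v\tau(v)+t^{1/20}\Big).
\end{equation}
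In particular, the set $D_2$ of spare or uncovered demands has degrees $O(\eta t)$, and $|T\cap D_2|/t=O(\eta m_T)$ for all $T$.

For every edge $f=uv$, of direction $i$ say, define a random route through $f$. Pick a uniform demand end at $u$, put $r_i=v_i$, and choose the other coordinates uniformly. The order at $u$ begins with $i$, and the other order is its reverse. Taken over all $f\in E$ these routes are $1$-diffuse. For a fixed $f$, any demand or other edge occurs with probability $O(1/t)$. We prescribe in \eqref{left} the probabilities of using a given slot, and $t/C$ times the probabilities of using a given resource other than $f$. Then the routes of the uncovered edges $f$ have loads $O(\gamma)$ apart from $f$ itself, and $O(\gamma m_T)$ on slots.

Condition each of these routes on having a spare demand, no repeats, and all edges other than $f$ in $X'$. By \eqref{land} this multiplies the bounds by $O(\eta^{-1}p^{-4n})$, which turns $\gamma$ into $p^{26n}$.

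For each demand of $D_2$ create a further task that occupies only edges. Its option is a route with uniform $r$ and mutually reverse orders, conditioned to lie in $X'$ and to have no repeats. The degrees of $D_2$ are $O(\eta t)$, so these tasks have edge loads $O(\eta p^{-4n})=O(p^{16n})$. Their loads on slots are $O(p^{16n}m_T)$.

Apply Lemma \ref{select} to both kinds of tasks together. If a spare demand was taken for an uncovered edge, discard its other route. Now every demand has a route, and all of $E_1$ is used. The edges of $X'$ just used form a $p^{16n}$-thin set.

A slot of a small type is used $O(t^{1/2})$ times. For a large type, the number of uses differs from $|T|/t$ by $\lesssim p^{16n}m_T$, which is $o(\kappa m_T)$. Switch adjustable demands to their alternative routes according to an integer flow in the expander. In this way we make every slot count of a large type equal to $|T|/t$ up to rounding, without changing any other slot count. By \eqref{slots}, every class is now traversed $2qt^{n-2}+O(t^{3/2})$ times.

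\smallskip\noindent{\it Step 5: absorbing.}
Let $U$ be the set of edges of $X$ not used by the routes of the non-link demands. Then $X\setminus U$ is $p^{6n}$-thin. It suffices to find $S\subseteq U$ with $S\equiv S_0$, since the links can then cover $F\cup S$.

Put $y_c=|U\cap c|-|S_0\cap c|$. Count the traversals of $c$ as if the links covered $F\cup S_0$. If $c$ contains $k_c\lesssim t^{n-2}$ repeats, we get
\[y_c=(t-2q)t^{n-2}-|M\cap c|+2k_c+O(t^{3/2}).\]
Since $t-2q\in\{1,2\}$ and $n\ge4$, it follows that $t^{n-2}/3\le y_c\lesssim t^{n-2}$.

Modulo $2$, the sum of all routes is $E+M+U+S_0$, and its degrees are those of $D$. By Lemma \ref{reserve} i), at most two vertices have odd degree in $U+S_0$. If there are two, delete from $U$ a route without repeats between them, which exists by \eqref{land}. This changes each $y_c$ by $O(1)$. Now, for each direction $i$, the numbers $y_c$ are the edge multiplicities of a multigraph $Y_i$ on $[t]$ with even degrees.

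We decompose the multigraphs $Y_i$. Remove the triangle $1ab$ whenever $a,b\ne1$ and $ab$ has odd multiplicity. Each multiplicity drops by at most $t$ and becomes even, so what remains consists of double edges. Remove at most three doubled triangles to make their number divisible by four in each direction. Let $N=\Omega(t^n)$ be the smallest of these $n$ numbers. A multigraph with more than $N$ double edges has $t^{2-o(1)}$ adjacent pairs, so it contains a $4$-cycle. By removing doubled $4$-cycles we leave exactly $N$ double edges in every direction. Split them into two equal parts, and match the first part in direction $i$ uniformly at random to the second part in direction $i+1\pmod n$. Whp, $\lesssim t^{n-3}$ double edges of any one class are matched to double edges containing any one symbol.

Each removed cycle is a task, whose option is a copy of it in a random column of its direction. Each matched pair is a task, whose option is the corresponding square with the other $n-2$ coordinates random. The loads are $\lesssim1/t$. After conditioning on lying in $U$ they are $\lesssim p^{-4n}/t$, by \eqref{land}. Lemma \ref{select} yields edge-disjoint cycles in $U$ with exactly $y_c$ edges in each class $c$. Deleting them from $U$ leaves the required set $S$. \qed

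\section{Proof of Theorem \ref{uniform}}

Theorem \ref{main} covers any bounded range $4\le n\le n_0$. It remains to treat large $n$, and $n=2,3$. We use the following theorem, which is the special case without forbidden configurations of the small-codegree theorem of Delcourt and Postle.

\begin{thm}[\cite{DP1}]\label{dp}
For all $k\ge2$ and $\beta\in(0,1)$ there is an $\alpha>0$ such that the following holds for large $\Delta$. Let $H$ be a multi-hypergraph on $A\cup B$ whose edges have size at most $k$ and contain exactly one vertex of $A$. Suppose that the degrees in $A$ are at least $(1+\Delta^{-\alpha})\Delta$, the degrees in $B$ are at most $\Delta$, and the codegrees are at most $\Delta^{1-\beta}$. Then some matching covers $A$.
\end{thm}

\begin{corollary}\label{cover}
For all $k$ and $\eps>0$ there is a $\delta>0$ with the following property. Suppose that options occupy at most $k$ resources and that loads are at most $1-\eps$. Suppose also that any two resources have joint load at most $\delta$, and that no task occupies a given resource with probability above $\delta$. Then the tasks have pairwise disjoint options.
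\end{corollary}
\begin{proof}
Approximate the probabilities by multiples of $1/\Delta$ for a huge $\Delta$. This gives a multi-hypergraph with task degrees $\Delta$, resource degrees at most $(1-\eps/2)\Delta$ and codegrees at most $2\delta\Delta$. While $\Delta>\delta^{-3}$, keep each edge with probability $1/2$ and halve $\Delta$. By Chernoff's bound and the Local Lemma, the three bounds can be maintained up to factors $1\pm(\delta\Delta)^{-1/3}$. Indeed, a bad event has probability $\exp(-\Omega(\Delta^{2/9}))$ and depends on $\Delta^{O(1)}$ others. The factors multiply to $1+O(\delta^{2/3})$. At the end the codegrees are $O(\Delta^{2/3})$, so Theorem \ref{dp} applies with $\beta=1/4$.
\end{proof}

From now on $\Delta(D)\le q\le(1/2-\eps)t$, and implied constants may depend on $\eps$ but not on $n$.

\subsection{Large dimension}
Let $d=\lceil16/\eps\rceil$ and $n\ge8d$. Divide the directions into consecutive blocks of sizes between $d$ and $2d$. Each demand picks an independent uniform $r$, and both its ends go to $r$ in the order $1,\dots,n$. The blocks cut these halves into {\it segments}. Each nonempty segment is a task. Its option is a uniformly chosen translate of it, obtained by changing one coordinate outside the block, together with two {\it connectors} that join its old ends to its new ends. A segment has $K\ge nt/2$ options, where $K$ depends only on the block. Any given edge lies in at most one of them. Disjoint options concatenate to a realization of $D$.

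An edge $f$ lies in a translate once for each traversal of one of $K$ edges parallel to it. The expected number of these traversals is at most $2qK/t\le(1-2\eps)K$. It is a connector at most once for each segment ending at one of its two vertices. There are at most $4qn/d\le2tn/d$ such segments in expectation.

Now consider two edges $f,g$ with prescribed roles in an option. Let $f$ be a connector if one of them is, and the earlier edge otherwise. The count above gives $O(nt)$ expected options containing $f$. The edge $g$ fixes a coordinate of $r$, or of the start of the half, that $f$ leaves free. So the expected number of options containing both is $O(n)$.

Each demand contributes $O(1)$ to each of these three counts. By Chernoff's bound they are at most $(1-3\eps/2)K$, $4tn/d$ and $n\sqrt t$, except with probability $\exp(-\Omega(n\sqrt t))$. There are $t^{O(n)}$ counts, so for large $t$, independently of $n$, all the bounds hold together. The loads are then at most $1-3\eps/2+8/d\le1-\eps$, and the joint loads are at most $2/\sqrt t$. Corollary \ref{cover} applies.

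\subsection{Dimensions two and three}
Decreasing $\eps$ slightly, we may assume that $q$ is even and $D$ is $q$-regular. By an Eulerian orientation, each vertex is the end $x$ of $q/2$ demands and the end $y$ of $q/2$ demands. We use the routes with $\sigma=(1,\dots,n)$, with $\rho$ its reverse, and with $r_j\notin\{x_j,y_j\}$ for all $j$. Each gets weight $(1+\eps)t^{-n}$. Every demand has weight $1+\eps-o(1)$. The routes using a given edge in a given one of the $2n$ steps weigh at most $(1+\eps)q/t\le(1-\eps)/2$. As in Lemma \ref{codeg}, two prescribed steps have joint weight $O(1/t)$ unless they are the two last steps. We deal with this exception by pairing up some edges in advance.

The last steps are an edge $f$ of direction $n$ and an edge $g$ of direction $1$. Let $w(f,g)$ be their joint weight in these roles, and put $\theta=t^{-1/100}$. Form a bipartite graph $H$ on the edges of these two directions by joining $f$ and $g$ if $w(f,g)\ge\theta$. Its degrees are at most $1/\theta$. Let $h_f\le(1-\eps)/2$ be the total weight of the pairs of $H$ at $f$.

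Independently, make each edge $f$ of either direction {\it inner} with probability $1/2-h_f$. Each non-inner edge $f$ of direction $n$ proposes to at most one neighbor in $H$, choosing $g$ with probability $2w(f,g)/(1/2+h_f)$. This is possible because $h_f\le1/2$. Each non-inner edge $g$ accepts one of its proposals, if it has any, uniformly at random. By Jensen's inequality $fg$ is accepted with probability at least
\[2w(f,g)\,\frac{1/2+h_g}{1+2h_g}=w(f,g).\]
Discard accepted pairs at random so that $fg$ is {\it selected} with probability exactly $w(f,g)$. Edges that are neither inner nor in a selected pair are {\it outer}, which has probability exactly $1/2$. The status of an edge depends only on the choices made within distance two of it in $H$.

Delete the routes in which one of the two first steps is within distance four in $H$ of another step. Each demand loses weight $O(\theta^{-4}/t)$. A remaining route {\it survives} if its first steps are outer, and its last steps either form a selected pair or are inner and non-adjacent in $H$. The conditions on the two first steps and on the pair of last steps are independent, and the route survives with probability $\Omega(\theta)$. Divide the weight of each surviving route by this probability, and regard each selected pair as a single resource.

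The expected new weight of a demand is $1+\eps-o(1)$. Given its status, a resource has expected new weight at most $1$. Two resources have joint weight $O(\theta)$, and so do a demand and a resource.

For concentration, write the weight of a resource without the indicator of its own status, and let $c_v$ bound the effect of the choices made at an edge $v$. For an inner edge, the coins of the possible opposite last steps have effects $O(\theta)$ with sum $O(1)$. All other effects, on resources and on demands, are $O(\theta^{-3}/t)$ with sum $O(\theta^{-3})$. Thus $\sum_v c_v^2=O(\theta)$. By McDiarmid's inequality, whp all these weights are within $o(1)$ of their means. Normalize the weights of each demand to a probability distribution. The loads become at most $1/(1+\eps)+o(1)$, and Corollary \ref{cover} completes the proof. \qed

\section{Proof of Corollary \ref{cor}}

It remains to show that $q(t,n)\le t/2$ for $t\ge4$, with strict inequality unless $t\equiv2n\pmod4$. We lift the one-factor example of \cite{CS}. Let $\pi$ be a permutation of $[t]$, acting on every coordinate. Give length $2$ to the edges that change a coordinate between some $a$ and $\pi(a)$, and length $1$ to all others. A path from $x$ to $\pi(x)$ has length at least twice the number of coordinates that $\pi$ moves.

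If $t$ is even, let $\pi$ be an involution without fixed points, and join each pair $\{x,\pi(x)\}$ by $q$ demands. They need total length $qnt^n$, while $G$ has length $nt^{n+1}/2$. So $q\le t/2$. Equality forces every edge to be used. Then $q\equiv n(t-1)\pmod2$, that is, $t\equiv2n\pmod4$.

If $t\ge5$ is odd, we exclude $q=(t+1)/2$. When $q$ is odd, take an involution with one fixed point, and join each pair $\{x,\pi(x)\}$ with $x\ne\pi(x)$ by $q$ demands. Both the needed and the available length equal $nt^{n-1}(t^2-1)/2$. So every edge is used, which is impossible because $G$ has even degrees. When $q$ is even, let $\pi$ consist of a $3$-cycle and $(t-3)/2$ transpositions, and take $q/2$ demands from every $x$ to $\pi(x)$. They need length $nt^{n-1}(t^2+t)/2$, but only $nt^{n-1}(t^2+3)/2$ is available. \qed

\section{Conclusions and additional remarks}

Theorem \ref{uniform} and the bound of Gir\~ao and M\'esz\'aros \cite{GM} show that $n=1$ is the only dimension in which $q(t,n)/t$ does not tend to $1/2$. All our lower bounds need $t$ to be large, so they do not improve the results of \cite{GMM} for small $t$.

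We have not determined $q(t,n)$ completely. The bound $t_0$ in Theorem \ref{main} depends on $n$, the dimensions $2$ and $3$ are settled only asymptotically, and two values remain possible when $t\equiv2n\pmod4$. In the last case our proof stops at Step 5. For $q=t/2$ the classes have no surplus, so the slots of the small types would have to be balanced exactly as well. We expect the larger value to be correct. For $t=2$ the congruence says that $n$ is odd, as in the conjecture of \cite{CS} on path-pairable hypercubes.

\begin{conjecture}
For every $n\ge2$ and all large $t$, we have $q(t,n)=t/2$ if $t\equiv2n\pmod4$, and $q(t,n)=\lceil t/2\rceil-1$ otherwise.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{CS} L. Csaba, R. J. Faudree, A. Gy\'arf\'as, J. Lehel and R. H. Schelp, Networks communicating for each pairing of terminals, {\it Networks} 22 (1992), 615--626.
\bibitem{DP1} M. Delcourt and L. Postle, Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings, arXiv:2204.08981.
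\bibitem{DP2} M. Delcourt and L. Postle, Refined absorption: a new proof of the existence conjecture, arXiv:2402.17855.
\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings, {\it Combin. Probab. Comput.} 29 (2020), 868--885.
\bibitem{GM} A. Gir\~ao and G. M\'esz\'aros, An improved upper bound on the maximum degree of terminal-pairable complete graphs, arXiv:1708.06837.
\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, {\it Mem. Amer. Math. Soc.} 284 (2023).
\bibitem{GMM} E. Gy\H ori, T. R. Mezei and G. M\'esz\'aros, Note on terminal-pairability in complete grid graphs, {\it Discrete Math.} 340 (2017), 988--990.
\bibitem{tpc} E. Gy\H ori, T. R. Mezei and G. M\'esz\'aros, Terminal-pairability in complete graphs, {\it J. Combin. Math. Combin. Comput.} 107 (2018), 221--231.
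\bibitem{Ka} D. R. Karger, Random sampling and greedy sparsification for matroid optimization problems, {\it Math. Programming} 82 (1998), 41--81.
\bibitem{K} P. Keevash, The existence of designs, arXiv:1401.3665; A short proof of the existence of designs, arXiv:2411.18291.
\bibitem{grid} E. Kubicka, G. Kubicki and J. Lehel, Path-pairable property for complete grids, in {\it Combinatorics, Graph Theory, and Algorithms}, Vol. II, 1999, 577--586.
\bibitem{LM} N. Linial and R. Meshulam, Homological connectivity of random 2-complexes, {\it Combinatorica} 26 (2006), 475--487.
\bibitem{VB} L. G. Valiant and G. J. Brebner, Universal schemes for parallel communication, in {\it Proc. 13th ACM Symposium on Theory of Computing}, 1981, 263--277.
\end{thebibliography}
\end{document}
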